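\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\dv}{{\rm div}\,}

\begin{document}

\title{Self-dual weakly Einstein metrics in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A Riemannian metric $g$, with curvature tensor $R$, is called {\it weakly Einstein} \cite{EPS} if the symmetric tensor $R_{ikpq}R_j{}^{kpq}$ is at each point a multiple of $g$. In dimension $4$, this is equivalent, by \cite[formula (4.7)]{DEKP}, to
\begin{equation}\label{WE}
W_{ikjl}\,Z^{kl}=-\frac{\Scal}{6}\,Z_{ij},
\end{equation}
where $W$ is the Weyl tensor, $Z$ the trace-free Ricci tensor and $\Scal$ the scalar curvature. Einstein metrics satisfy (\ref{WE}), and so do conformally flat metrics with $\Scal=0$. All other solutions are called {\it proper}. Proper solutions exist, cf. \cite{EPS}, \cite{DEKP}, \cite{DPS2}, but none of them is conformally flat \cite{GHMV}.

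\smallskip

On an oriented $4$-manifold the Weyl tensor splits as $W=W^++W^-$, and $g$ is {\it self-dual} if $W^-=0$. It is then natural to ask whether the vanishing of one half of $W$ already rules out proper solutions. This question was raised by J.~H.~Park and R.~Mari\~no Villar in \cite{PM}. To our knowledge, properness has so far been excluded in three situations: for K\"ahler surfaces which are self-dual in their complex orientation \cite{DEKP}, when $\delta W^+=0$ \cite{PM}, and on closed manifolds with $\Scal=0$ \cite{DKP}. The last paper also treats some local cases of scalar-flat K\"ahler surfaces.

\smallskip

In this paper we answer the question for closed manifolds whose scalar curvature is an arbitrary constant, or an arbitrary non-negative function: {\it a self-dual weakly Einstein metric of this kind is Einstein or conformally flat}, cf. Theorem \ref{thm-closed}. When the scalar curvature is a positive constant, the result is local: {\it the metric is Einstein, with no compactness or completeness assumption}, cf. Theorem \ref{thm-constant}. We do not settle the question in full. The cases which remain open are listed in Remark \ref{rem-open}.

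\smallskip

In what follows, $(M,g)$ is a connected, oriented Riemannian $4$-manifold, and we put
$$\sigma:=\frac{\Scal}{12}.$$

Self-dual metrics are Bach-flat. In Section \ref{sbach} we deduce from this a divergence identity which disposes of closed manifolds with $\Scal\ge0$. It gives no information by itself when $\Scal<0$. To go further we regard $Z$ as a map from self-dual to anti-self-dual $2$-forms, cf. Section \ref{sframes}, and argue according to its rank.

\smallskip

In rank one, the Ricci tensor has two double eigenvalues. We show in Section \ref{srankone} that the scalar curvature cannot then be a non-zero constant.

\smallskip

In higher rank, $W^+$ has spectrum $(4\sigma,-2\sigma,-2\sigma)$. This is the algebraic type whose realization is explicitly left open at the end of \cite{PM}, where the opposite sign is used for $W$. Where $\sigma\ne0$, the simple eigenvalue determines an almost complex structure, which has no reason to be integrable. In Section \ref{sranktwo} we attach two vector fields, $\theta$ and $\Xi$, to it and compute their divergences. On closed manifolds with $\Scal<0$, this excludes the type as soon as $\max|\Scal|\le\frac{36}{5}\min|\Scal|$, or $|Z|\le|\Scal|$, cf. Theorem \ref{thm-pinched}.

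\smallskip

The main point of Section \ref{sconstant} is that, for constant scalar curvature, the vector field in the identity of Section \ref{sbach} is a constant multiple of $\theta$. Its divergence is thus computed in two ways, and the comparison yields the {\it pointwise} relation
$$|Z|^2+144\,\sigma^2+72\,\sigma\,|\theta|^2=0.$$

\section{Weakly Einstein metrics and the Bach tensor}\label{sbach}

The sign of $R$ is such that $\Ric_{ij}=g^{kl}R_{ikjl}$. Vectors and $1$-forms are identified via $g$, and so are symmetric tensors and endomorphisms. The norms of $Z$, of $\Ric$ and of the tensor $C$ below are the sums of the squares of all components. On $2$-forms we use the norm for which $|e^1\wedge e^2|=1$.

Let $P=\frac12(Z+\sigma g)$ be the Schouten tensor. The Cotton tensor
\begin{equation}\label{cotton}
C_{kij}:=\nabla_kP_{ij}-\nabla_iP_{kj}=\nabla^lW_{ljki}
\end{equation}
is trace-free, and the Bach tensor is $B_{ij}=\nabla^kC_{kij}+W_{ikjl}P^{kl}$. We recall that $B=0$ whenever $W^-=0$, cf. \cite{D}, \cite[Chapter 4]{besse}.

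\begin{prop}\label{prop-bach}
Let $g$ be weakly Einstein and Bach-flat. Then the vector field $V_k:=C_{kij}Z^{ij}$ satisfies
\begin{equation}\label{divV}
\dv V=|C|^2+\sigma\,|Z|^2.
\end{equation}
If moreover $\sigma$ is constant, then either $Z\equiv0$ or $Z\neq0$ on a dense open set.
\end{prop}

\begin{proof}
By (\ref{WE}), the equation $B=0$ reads
\begin{equation}\label{divC}
\nabla^kC_{kij}=\sigma Z_{ij}.
\end{equation}
Since $C$ is trace-free and skew in $k,i$, we have $C_{kij}\nabla^kZ^{ij}=2\,C_{kij}\nabla^kP^{ij}=|C|^2$, whence (\ref{divV}).

If $\sigma$ is constant, then $2C_{kij}=\nabla_kZ_{ij}-\nabla_iZ_{kj}$ and $\nabla^kZ_{kj}=0$. By the Ricci identity, $\nabla^k\nabla_iZ_{kj}$ is then a contraction of $R\otimes Z$. Thus (\ref{divC}) gives $|\nabla^*\nabla Z|\le c\,|Z|$, with $c$ locally bounded. By Aronszajn's unique continuation theorem \cite{A}, a solution of such an inequality which vanishes on a non-empty open set vanishes identically.
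\end{proof}

\begin{thm}\label{thm-nonneg}
A Bach-flat weakly Einstein metric with $\Scal\ge0$ on a closed $4$-manifold is not proper.
\end{thm}

\begin{proof}
Integrating (\ref{divV}), we get $C=0$ and $\sigma Z=0$. Then $d\sigma=0$ on $\{Z\ne0\}$. By Schur's lemma, the same holds on the interior of $\{Z=0\}$. The union of these two sets is dense, so $\sigma$ is constant. Together with $C=0$, this means that $g$ has harmonic curvature. By \cite{DPS2}, no proper weakly Einstein metric has harmonic curvature.
\end{proof}

\begin{rem}{\rm
Pairing the Bach tensor with $Z$ is a classical device, cf. {\it e.g.} \cite{CGY}. For half conformally flat metrics with $\Scal=0$, Theorem \ref{thm-nonneg} is due to \cite{DKP}.}
\end{rem}

\section{Self-dual frames}\label{sframes}

We use moving frames of $\Lambda^+M$ in the manner of \cite{D}. Let $I_1,I_2,I_3=I_1I_2$ be local orthogonal almost complex structures whose fundamental forms $\omega_i=g(I_i\cdot,\cdot)$ span $\Lambda^+M$. Then $|\omega_i|^2=2$ and $\omega_i\wedge\omega_i=2v_g$, where $v_g$ is the volume form. For any $1$-form $\beta$ and any $\phi=g(\Phi\cdot,\cdot)$ in $\Lambda^\pm M$, we have
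\begin{equation}\label{dual}
\beta\wedge\phi=\mp\,(\Phi\beta)\lrcorner\,v_g.
\end{equation}

Trace-free symmetric endomorphisms are sums of products of self-dual and anti-self-dual ones. We can therefore write
$$Z=Y_1+Y_2+Y_3,$$
where $Y_i$ commutes with $I_i$ and anti-commutes with the other two complex structures. In particular,
\begin{equation}\label{IZI}
I_iZI_i=Z-2Y_i.
\end{equation}
Moreover, $Y_i^2=z_i^2\,{\rm Id}$ for some $z_i\ge0$, and the $2$-form $\zeta_i:=g(Y_iI_i\cdot,\cdot)$ is anti-self-dual, with
$$|\zeta_i|^2=2z_i^2,\qquad |Z|^2=4(z_1^2+z_2^2+z_3^2).$$
The image of $\omega_i$ by the curvature operator is
\begin{equation}\label{rho}
\rho_i=\sigma\,\omega_i+W^+(\omega_i)+\zeta_i,
\end{equation}
cf. \cite[Chapter 1]{besse}. We denote by $\mathcal Z:\Lambda^+M\to\Lambda^-M$ the block $\omega_i\mapsto\zeta_i$ of this operator. It has rank one exactly when $Z$ has two distinct double eigenvalues. Reversing the orientation replaces it by its transpose.

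Below, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Define the connection $1$-forms $A_i$ by $\nabla I_i=A_k\otimes I_j-A_j\otimes I_k$. The structure equations and the Bianchi identity are
\begin{equation}\label{structure}
d\omega_i=A_k\wedge\omega_j-A_j\wedge\omega_k,\qquad dA_i+A_j\wedge A_k=-\rho_i,
\end{equation}
\begin{equation}\label{bianchi}
d\rho_i=A_k\wedge\rho_j-A_j\wedge\rho_k.
\end{equation}
We put
\begin{equation}\label{notation}
\alpha_2:=I_2A_2,\quad\alpha_3:=I_3A_3,\quad\theta:=\alpha_2+\alpha_3,\quad N:=\langle\alpha_2,\alpha_3\rangle,
\end{equation}
and $|A|^2:=|A_2|^2+|A_3|^2$. Notice that
\begin{equation}\label{N}
|\theta|^2=|A|^2+2N,\qquad 2|N|\le|A|^2,\qquad A_2\wedge A_3\wedge\omega_1=N\,v_g,
\end{equation}
the last identity because $N=\langle I_1A_2,A_3\rangle$.

\begin{lemma}\label{lemma-theta}
For any metric and any frame as above,
\begin{equation}\label{divtheta0}
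\dv\theta=\langle\rho_2,\omega_2\rangle+\langle\rho_3,\omega_3\rangle-2N.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{dual}), $\theta\lrcorner\,v_g=-A_2\wedge\omega_2-A_3\wedge\omega_3$. When we differentiate using (\ref{structure}), the terms containing $A_1$ cancel, and we get
$$d(A_2\wedge\omega_2+A_3\wedge\omega_3)=-\rho_2\wedge\omega_2-\rho_3\wedge\omega_3+2A_2\wedge A_3\wedge\omega_1.\qedhere$$
\end{proof}

The following algebraic fact is contained in \cite{DPS1}, \cite{PM}. We include its short proof.

\begin{lemma}\label{lemma-algebra}
Let $g$ be self-dual and weakly Einstein. If $W^+(\omega_i)=w_i\,\omega_i$, $i=1,2,3$, at some point, then $(w_i+2\sigma)\,Y_i=0$ for each $i$. In particular, $W^+$ has spectrum $(4\sigma,-2\sigma,-2\sigma)$ wherever $\mathcal Z$ has rank at least $2$.
\end{lemma}

\begin{proof}
As a $4$-tensor, $W=\frac12\sum_iw_i\,\omega_i\otimes\omega_i$, with $\sum_i w_i=0$. By (\ref{IZI}), the left hand side of (\ref{WE}) is $-\frac12\sum_iw_i\,I_iZI_i=\sum_iw_iY_i$. This gives the first assertion. If $\mathcal Z$ has rank at least $2$, two of the $Y_i$ are non-zero, so two of the $w_i$ equal $-2\sigma$.
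\end{proof}

\section{The rank one case}\label{srankone}

The computation of this section only uses self-duality.

\begin{prop}\label{prop-rankone}
Let $g$ be self-dual, and let $\mathcal U$ be a non-empty open set on which $\mathcal Z$ has rank one. Then $Z$ is invertible on $\mathcal U$, and $T:=Z^{-1}(d\sigma)$ satisfies
\begin{equation}\label{divT}
\dv T=|T|^2-2\sigma.
\end{equation}
In particular, if $\sigma$ is constant on $\mathcal U$, it is zero there.
\end{prop}

\begin{proof}
For this proof we reverse the orientation, so that $W^+=0$. Choose a local frame in which $\omega_2,\omega_3$ span the kernel of $\mathcal Z$. Then $Z=Y_1$ is invertible and
$$\rho_1=\sigma\omega_1+\zeta_1,\qquad\rho_2=\sigma\omega_2,\qquad\rho_3=\sigma\omega_3.$$
For $i=2,3$, the identity (\ref{bianchi}) reduces to
$$d\sigma\wedge\omega_2=-A_3\wedge\zeta_1,\qquad d\sigma\wedge\omega_3=A_2\wedge\zeta_1.$$
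By (\ref{dual}), this means $I_2\,d\sigma=ZI_1A_3$ and $I_3\,d\sigma=-ZI_1A_2$. Since $Z$ anti-commutes with $I_2$ and $I_3$, we infer $d\sigma=-Z\alpha_3=-Z\alpha_2$. Thus $\theta=-2T$ and $N=|T|^2$, and (\ref{divT}) follows from (\ref{divtheta0}).
\end{proof}

\begin{rem}\label{rem-rankone}{\rm
The equality $\alpha_2=\alpha_3$ means that $I_1$ is integrable, a statement of Goldberg--Sachs type, cf. \cite{AG}. If $M$ is closed and $\mathcal U=M$, then (\ref{divT}) gives $\int_M\Scal\,v_g=6\int_M|T|^2\,v_g$. By Theorem \ref{thm-nonneg}, the scalar curvature of a proper weakly Einstein metric of this kind would have to take both signs.}
\end{rem}

\section{The rank two case}\label{sranktwo}

In this section, $g$ is self-dual and weakly Einstein, and we assume that, at each point,
\begin{equation}\label{type}
\sigma\neq0\quad\text{and}\quad W^+\text{ has spectrum }(4\sigma,-2\sigma,-2\sigma).
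\end{equation}
We choose local frames such that $W^+(\omega_1)=4\sigma\,\omega_1$. By Lemma \ref{lemma-algebra}, $Y_1=0$, so that
\begin{equation}\label{rhotwo}
\rho_1=5\sigma\,\omega_1,\qquad\rho_2=-\sigma\,\omega_2+\zeta_2,\qquad\rho_3=-\sigma\,\omega_3+\zeta_3.
\end{equation}
Besides $\theta$, we consider the vector field $\Xi:=Y_2\alpha_2+Y_3\alpha_3$. By (\ref{dual}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{Xi}
\Xi\lrcorner\,v_g=A_2\wedge\zeta_2+A_3\wedge\zeta_3,\qquad|\Xi|\le\tfrac12\,|Z|\,|A|.
\end{equation}
Since $I_1$ is determined up to sign, the $\Lambda^+M$-valued $1$-form
$$I_1\nabla I_1=A_2\otimes I_2+A_3\otimes I_3$$
is defined on the whole of $M$. So are $\theta$, $|A|^2$, $N$ and $\Xi$, which are built from this form and from $\mathcal Z$.

\begin{prop}\label{prop-identities}
Under the assumption {\rm(\ref{type})}, we have
\begin{align}
\dv\theta&=-4\sigma-2N,\label{divtheta}\\
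\dv\Xi&=\tfrac12|Z|^2+12\,\sigma N-\langle\theta,d\sigma\rangle,\label{divXi}\\
|C|^2&=72\,\sigma^2\big(|\theta|^2-N\big)-72\,\sigma\langle\theta,d\sigma\rangle+24\,|d\sigma|^2,\label{normC}\\
V&=36\,\sigma^2\,\theta-30\,\sigma\,d\sigma-2\,Z(d\sigma).\label{V}
\end{align}
\end{prop}

\begin{proof}
The first identity is (\ref{divtheta0}). Substituting (\ref{rhotwo}) in (\ref{bianchi}), we obtain
\begin{align}
&5\,d\sigma\wedge\omega_1+6\sigma\,(A_3\wedge\omega_2-A_2\wedge\omega_3)=A_3\wedge\zeta_2-A_2\wedge\zeta_3,\label{B1}\\
&d\zeta_2=d\sigma\wedge\omega_2+A_1\wedge\zeta_3-6\sigma\,A_3\wedge\omega_1,\label{B2}\\
&d\zeta_3=d\sigma\wedge\omega_3-A_1\wedge\zeta_2+6\sigma\,A_2\wedge\omega_1.\label{B3}
\end{align}
We differentiate the $3$-form in (\ref{Xi}) by means of (\ref{structure}), (\ref{B2}) and (\ref{B3}). The terms containing $A_1$ again cancel, and there remains
$$-\zeta_2\wedge\zeta_2-\zeta_3\wedge\zeta_3+12\sigma\,A_2\wedge A_3\wedge\omega_1-A_2\wedge d\sigma\wedge\omega_2-A_3\wedge d\sigma\wedge\omega_3.$$
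Here $\zeta_i\wedge\zeta_i=-2z_i^2\,v_g$ and $A_i\wedge d\sigma\wedge\omega_i=\langle\alpha_i,d\sigma\rangle\,v_g$ for $i=2,3$. This gives (\ref{divXi}).

We next compute the Cotton tensor. We have
$$W=3\sigma\,\omega_1\otimes\omega_1-\sigma\sum_m\omega_m\otimes\omega_m,$$
where $\sum_m\omega_m\otimes\omega_m$ is parallel and $\nabla\omega_1=A_3\otimes\omega_2-A_2\otimes\omega_3$. By (\ref{cotton}), $C_{kij}=\sum_m(\omega_m)_{ki}\,(u_m)_j$, with
$$u_1=2I_1d\sigma+3\sigma(I_2A_3-I_3A_2),\quad u_2=-I_2d\sigma+3\sigma I_1A_3,\quad u_3=-I_3d\sigma-3\sigma I_1A_2.$$
The vectors $v_m:=I_mu_m$ are
\begin{equation}\label{vm}
v_1=3\sigma\theta-2\,d\sigma,\qquad v_2=d\sigma-3\sigma\alpha_3,\qquad v_3=d\sigma-3\sigma\alpha_2,
\end{equation}
and their sum is zero. Since $|C|^2=4\sum_m|v_m|^2$, we get (\ref{normC}) from (\ref{vm}) and (\ref{N}).

Finally, by (\ref{IZI}),
$$V=-\sum_mI_mZu_m=\sum_mI_mZI_mv_m=-2\sum_mY_mv_m=6\sigma\,(Y_2\alpha_3+Y_3\alpha_2)-2Z(d\sigma).$$
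On the other hand, by (\ref{dual}), the identity (\ref{B1}) reads
$$5I_1d\sigma+6\sigma(I_2A_3-I_3A_2)=-Y_2I_2A_3+Y_3I_3A_2.$$
Applying $I_1$, which anti-commutes with $Y_2$ and $Y_3$, we find
$$Y_2\alpha_3+Y_3\alpha_2=6\sigma\theta-5\,d\sigma.$$
This gives (\ref{V}).
\end{proof}

On a closed manifold, (\ref{divV}) and (\ref{divXi}) provide two competing evaluations of the size of $Z$.

\begin{thm}\label{thm-pinched}
Let $(M,g)$ be a closed, self-dual, weakly Einstein $4$-manifold satisfying {\rm(\ref{type})}. Then $\Scal<0$, the inequality $|Z|>|\Scal|$ holds at some point, and
$$\max_M|\Scal|>\frac{36}{5}\,\min_M|\Scal|.$$
\end{thm}

\begin{proof}
The function $\sigma$ does not vanish. If it were positive, then (\ref{divV}) would give $C=0$, hence $A_2=A_3=0$ once we know that $\sigma$ is constant; this is so because (\ref{divV}) also gives $Z=0$. But $A_2,A_3$ cannot both vanish identically, by (\ref{divtheta}). Thus $a:=-\sigma$ is positive.

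We omit $v_g$ in the integrals. From (\ref{divtheta}) we get
\begin{equation}\label{parts}
\int_M\langle\theta,d\sigma\rangle=\int_M\big(4\sigma^2+2\sigma N\big),\qquad\int_M\sigma\langle\theta,d\sigma\rangle=\int_M\big(2\sigma^3+\sigma^2N\big).
\end{equation}
Integrating (\ref{divV}) and using (\ref{normC}), (\ref{parts}) and (\ref{N}), we obtain
\begin{equation}\label{first}
\int_Ma\,|Z|^2=\int_M\big(144\,a^3+72\,a^2|A|^2+24\,|d\sigma|^2\big).
\end{equation}
Since $|A|$ is not identically zero, $|Z|^2>144a^2=\Scal^2$ at some point.

Integrating (\ref{divXi}) and using (\ref{parts}), we also get
\begin{equation}\label{second}
\int_M|Z|^2=\int_M\big(8a^2+20\,aN\big)\le\int_M\big(8a^2+10\,a|A|^2\big).
\end{equation}
If $\max a\le\frac{36}{5}\min a$, then (\ref{second}) implies
$$\int_Ma\,|Z|^2\le\max a\int_M\big(8a^2+10\,a|A|^2\big)\le\int_M\Big(\tfrac{288}{5}\,a^3+72\,a^2|A|^2\Big),$$
which contradicts (\ref{first}).
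\end{proof}

\section{Metrics of constant scalar curvature}\label{sconstant}

When the scalar curvature is constant, no assumption on the algebraic type is needed.

\begin{prop}\label{prop-pointwise}
Let $g$ be self-dual and weakly Einstein, but not Einstein, with non-zero constant scalar curvature. Then {\rm(\ref{type})} holds on the whole of $M$, and
\begin{equation}\label{pointwise}
|Z|^2+144\,\sigma^2+72\,\sigma\,|\theta|^2=0.
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop-bach}, the open set $\{Z\ne0\}$ is dense. By Proposition \ref{prop-rankone}, it contains no non-empty open subset on which $\mathcal Z$ has rank one. The points where $\mathcal Z$ has rank at least $2$ are therefore dense. Lemma \ref{lemma-algebra} gives (\ref{type}) at these points, hence everywhere by continuity.

Now (\ref{V}) reduces to $V=36\sigma^2\theta$. Substituting (\ref{divtheta}) and (\ref{normC}) in (\ref{divV}), we get
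$$-144\,\sigma^3-72\,\sigma^2N=72\,\sigma^2\big(|\theta|^2-N\big)+\sigma|Z|^2.$$
The terms in $N$ cancel, and dividing by $\sigma$ we obtain (\ref{pointwise}).
\end{proof}

\begin{thm}\label{thm-constant}
Let $(M,g)$ be a connected, oriented, self-dual, weakly Einstein $4$-manifold of constant scalar curvature.
\begin{enumerate}
\item[{\rm(i)}] If $\Scal>0$, then $g$ is Einstein.
\item[{\rm(ii)}] If $\Scal<0$ and $g$ is complete, then either $g$ is Einstein, or the integral of $|\Ric|^2$ over the ball of radius $r$ about any point grows at least exponentially with $r$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $g$ is not Einstein and that $\sigma\ne0$. Then (\ref{pointwise}) forces $\sigma<0$, which proves (i).

For (ii), rescale $g$ so that $\sigma=-1$. Then
$$|\Ric|^2=|Z|^2+36,\qquad|\theta|^2=2+\tfrac1{72}|Z|^2,\qquad|A|^2\ge\tfrac12|\theta|^2\ge1.$$
Put $X:=\Xi+6\theta$ and $f:=\dv X$. From (\ref{divtheta}), (\ref{divXi}) and (\ref{N}) we get
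$$f=\tfrac12|Z|^2+24-24N=\tfrac12|Z|^2+24-12|\theta|^2+12|A|^2=\tfrac13|Z|^2+12|A|^2.$$
In particular, $f\ge\frac13|\Ric|^2$ and $f\ge12|A|^2$. By (\ref{Xi}) and $|\theta|\le\sqrt2\,|A|$,
$$|X|^2\le\big(\tfrac12|Z|^2+144\big)|A|^2\le\tfrac13\,|\Ric|^2\,f.$$
For any compactly supported Lipschitz function $\varphi$, we thus have
$$\int_M\varphi^2f=-2\int_M\varphi\,\langle d\varphi,X\rangle\le2\Big(\int_M\varphi^2f\Big)^{\frac12}\Big(\frac13\int_M|d\varphi|^2|\Ric|^2\Big)^{\frac12},$$
whence
\begin{equation}\label{poincare}
\int_M\varphi^2\,|\Ric|^2\le4\int_M|d\varphi|^2\,|\Ric|^2.
\end{equation}
Let $E(r)>0$ be the integral of $|\Ric|^2$ over the ball of radius $r>0$ about a fixed point. Take $\varphi$ equal to $1$ on this ball, zero outside the ball of radius $r+4$, and affine in the distance in between. Its support is compact since $g$ is complete. Then (\ref{poincare}) gives $E(r+4)\ge5E(r)$.
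\end{proof}

For closed manifolds, we arrive at the following statement.

\begin{thm}\label{thm-closed}
Let $(M,g)$ be a closed, connected, oriented, weakly Einstein $4$-manifold with $W^-=0$ or $W^+=0$. If the scalar curvature is constant, or is everywhere non-negative, then $g$ is Einstein, or conformally flat and scalar-flat.
\end{thm}

\begin{proof}
After reversing the orientation if necessary, $W^-=0$. If $\Scal\ge0$, we apply Theorem \ref{thm-nonneg}. If $\Scal$ is a negative constant, we apply Theorem \ref{thm-constant} (ii), the integrals of $|\Ric|^2$ over balls being bounded.
\end{proof}

\begin{rem}{\rm
Both alternatives of Theorem \ref{thm-closed} occur. The first is realized by the compact quotients of the real and complex space forms. The second is realized by $S^2\times\Sigma$, where $S^2$ has curvature $1$ and $\Sigma$ is a closed oriented surface of curvature $-1$. This product also shows that Theorem \ref{thm-constant} (i) does not extend to $\Scal=0$.}
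\end{rem}

\begin{rem}\label{rem-open}{\rm
We have not decided whether a proper self-dual weakly Einstein metric can exist locally with non-constant scalar curvature, or with constant non-positive scalar curvature. On a closed manifold, its scalar curvature would have to be non-constant and negative somewhere. Remark \ref{rem-rankone} and Theorem \ref{thm-pinched} restrict this remaining case further, but do not exclude it.}
\end{rem}

\end{document}
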